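\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\def\be{\begin{equation}}
\def\ee#1{\label{#1}\end{equation}}
\def\cH{{\cal H}}
\def\cG{{\cal G}}
\def\bX{{\bf X}}

\title{Palatini $1/R$ gravity and the late Universe: a sharp threshold between de Sitter expansion and curvature singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The future of a dust Universe in Palatini $1/R$ gravity is determined without truncating the curvature corrections, both for the homogeneous model and for its nonlinear plane-symmetric perturbations of small amplitude and arbitrary steepness. We prove that: (i) at equal $H_0$ and $\Omega_m<1$ the homogeneous Universe is older, and starts to accelerate earlier, than the $\Lambda$CDM one; (ii) the fate of a perturbation is decided by its steepest initial slope $\mu$, through an explicit critical value $\mu_c$ that is exact in the limit of small amplitude; (iii) below $\mu_c$ the space-time is future complete and asymptotically de Sitter; (iv) above $\mu_c$ the Ricci scalar of the physical metric diverges at an explicit finite time, although the density stays close to the homogeneous one; (v) the same alternative holds at late epochs for every increasing Lagrangian with $f''<0$ and a de Sitter vacuum, and $\mu_c$ tends to the universal value $3H_\infty$.
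\end{abstract}
\maketitle

\section{Introduction}

The acceleration of the Universe inferred from supernovae can be attributed to dark energy or to a change in the gravitational action. A simple change is the addition of a term $1/R$, with the metric and the connection varied independently~\cite{Vol}. Kremer and Alves~\cite{KA} expanded this model around its de Sitter state. They reported a matter density $\rho\propto a^{-36/11}$, a passage from $a\propto t^{11/18}$ to exponential growth, and an age and a transition redshift below those of the $\Lambda$CDM model.

It is now known that matter is covariantly conserved in these theories~\cite{Kc}. The homogeneous models have been studied numerically and in phase space~\cite{MW,AEMM,FTT}, and linear perturbations of dust are known to acquire a sound speed~\cite{KK}. Curvature singularities were found at the surface of certain static polytropic stars~\cite{BSM}, and their physical meaning has been disputed~\cite{Ol}. These results do not tell us whether an inhomogeneous Universe reaches the exponential phase. Here we answer this question for plane-symmetric perturbations of small amplitude.

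The present work uses the known equivalence between Palatini gravity with a fluid and general relativity with another fluid~\cite{CV}. For general relativity with $\Lambda>0$, future stability has been proved for several fluids when the perturbation is small together with its derivatives~\cite{RS,HS,LW}. In the opposite direction, Rendall and St\aa hl~\cite{RSt} proved the breakdown of sufficiently steep plane-symmetric solutions under the strong energy condition, which fails in an accelerating Universe. Ofner and Oliynyk~\cite{OO} obtained lifespans of fluids on fixed decelerating backgrounds. From these two works, and from Lax~\cite{Lax}, we take the reduction to a Riccati equation along the sound rays.

Our main result is that global existence and breakdown are separated by a single explicit slope, and that the breakdown is a curvature singularity of the physical metric. As far as we know, neither this threshold nor the formation of such singularities from smooth, nearly uniform Palatini dust has been established before. We also show that, for the exact homogeneous solution, the two comparisons with $\Lambda$CDM made in~\cite{KA} come out the other way.

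\section{Field equations}

We use the signature $(-+++)$ and set $8\pi G=1$. For dust with density $\rho$ and four-velocity $u$, the Palatini variation of $\int[f(R)/2+{\cal L}_M]\sqrt{-g}\,d^4x$ gives
\be
FR_{\mu\nu}-\tfrac12fg_{\mu\nu}=\rho\,u_\mu u_\nu,\qquad \rho=2f-RF,
\ee{fe}
where $F=f'(R)$ and the second equation is the trace of the first. The connection is that of $h=Fg$. The physical metric is $g$, and we denote its Ricci scalar by $\tilde R$.

We assume that $f$ is smooth near $[R_\infty,\infty)$, with $R_\infty>0$, and that on this interval
\be
F>0,\quad f''<0,\quad 2f(R_\infty)=R_\infty F(R_\infty).
\ee{hyp}
Every $f=R-\beta R^{-m}$ with $\beta,m>0$ is of this type. We work on the branch $R\ge R_\infty$, where $d\rho/dR=F-Rf''>0$. The subscript $\infty$ refers to $\rho=0$, which is de Sitter space with $H_\infty^2=R_\infty/12$.

Let us define
\begin{gather}
\psi=F^{-1/2},\qquad v^\mu=\psi u^\mu,\qquad n=\rho\psi^3,\nonumber\\
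W=n\psi,\qquad U=\frac{RF-f}{2F^2}.
\end{gather}
With indices lowered by $h$, equation (\ref{fe}) is equivalent to
\be
G_{\mu\nu}(h)=Wv_\mu v_\nu-Uh_{\mu\nu}.
\ee{ein}
Differentiation gives $dU=-n\,d\psi$ and $d(W+U)=\psi\,dn$. Hence (\ref{ein}) describes a barotropic fluid with pressure $-U$ and sound speed $c$ given by
\be
c^2=\frac{d\ln\psi}{d\ln n},\qquad \frac{d\ln\rho}{d\ln n}=1-3c^2.
\ee{c}
Since $d\psi/d\rho>0$, we have $0<c^2<1/3$ for $\rho>0$, and $c^2/n$ is smooth and positive up to $n=0$. The Bianchi identity of $h$ yields the Euler equations. In terms of $g$ they state that $\rho u^\mu$ is conserved and that $u$ is geodesic, in agreement with~\cite{Kc}.

We shall also need
\be
\Phi=\int_0^nc\,\frac{dn}{n},\qquad \cG=1-c^2+c',
\ee{G}
where $c'=dc/d\Phi=d\ln c/d\ln n$. The coefficient $\cG$ measures the steepening of sound waves. It tends to $3/2$ as $\rho\to0$ for every $f$ obeying (\ref{hyp}).

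Consider now plane symmetry, with the area of the planes as time:
\be
h=-\frac{d\tau^2}{\cH^2}+e^{2\lambda}dx^2+e^{2\tau}(dx_2^2+dx_3^2).
\ee{met}
All functions depend on $(\tau,x)$ and are periodic in $x$. We put $e_0=\cH\partial_\tau$, $e_1=e^{-\lambda}\partial_x$ and
\begin{align*}
v&=\cosh w\,e_0+\sinh w\,e_1,\\
v^\perp&=\sinh w\,e_0+\cosh w\,e_1.
\end{align*}
The $00$, $11$ and $01$ components of (\ref{ein}) read
\begin{align}
\partial_\tau\lambda&=L\equiv\frac{W\cosh^2w+U-\cH^2}{2\cH^2},\label{lam}\\
\partial_\tau\cH&=B\equiv\frac{U-W\sinh^2w-3\cH^2}{2\cH},\label{Hev}\\
e_1\cH&=j/2,\qquad j\equiv W\sinh w\cosh w.\label{con}
\end{align}
The frame has acceleration $A=-e_1\ln\cH=-j/(2\cH)$ and longitudinal expansion $K=\cH L$. The Euler equations are
\begin{align}
v(w)+c\,v^\perp(\Phi)&=-A\cosh w-K\sinh w,\nonumber\\
v^\perp(w)+v(\Phi)/c&=-A\sinh w-(K+2\cH)\cosh w.\label{eul}
\end{align}
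In terms of the Riemann variables $J_\pm=w\pm\Phi$ they become
\be
D_\pm J_\pm=Q_\pm,\qquad D_\pm=\partial_\tau+\sigma_\pm e_1,
\ee{J}
where
\begin{align}
\sigma_\pm&=\frac{\tanh w\pm c}{\cH(1\pm c\tanh w)},\nonumber\\
Q_\pm&=\frac{j}{2\cH^2}-KV_\pm\mp\frac{2c}{1\pm c\tanh w},\qquad V_\pm\equiv\sigma_\pm.
\label{Q}
\end{align}
Note that $L$, $B$, $j$, $\sigma_\pm$ and $Q_\pm$ are functions of $\bX=(J_+,J_-,\cH)$ alone.

Equations (\ref{lam}), (\ref{Hev}) and (\ref{J}) imply the remaining ones when (\ref{con}) holds initially. Indeed, let $\Xi_{\mu\nu}$ be the difference of the two sides of (\ref{ein}), so that $\Xi_{00}=\Xi_{11}=0$. By (\ref{J}), the divergence of the source is proportional to $\Xi_{01}$. The $x$ component of the Bianchi identity is then a linear homogeneous ordinary differential equation for $\Xi_{01}$, which therefore vanishes. The $\tau$ component gives $\Xi_{22}=\Xi_{33}=0$.

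The evolution system is diagonal, hence symmetric hyperbolic. Smooth periodic data have a unique smooth solution, which continues as long as the unknowns stay in a compact subset of the state space and their first derivatives stay bounded~\cite{Maj}. Because of (\ref{con}) and $\partial_\tau\partial_x\lambda=\partial_xL$, the only derivatives to be controlled are
\be
\zeta_\pm=e_1J_\pm.
\ee{zeta}

The flat Robertson-Walker solution, denoted by a bar when necessary, has $w=0$, $L=1$, $n\propto e^{-3\tau}$ and $3\cH^2=W+U$. Its physical scale factor is $a=\psi e^\tau$ and its cosmic time obeys $dt=\psi\,d\tau/\cH$. Thus $\rho\propto a^{-3}$ and $H=(1-3c^2)\cH/\psi$, that is,
\be
3H^2=(1-3c^2)^2\,\frac{\rho+f}{2F}.
\ee{fr}
This is the known exact Friedmann equation~\cite{AEMM,FTT}.

\section{Curvature corrections}

Let us take $f=R-\alpha^2/(3R)$, so that $R_\infty=\alpha$, and introduce $s=R^2/\alpha^2-1$ and $P=8+13s+3s^2$. The formulas above give
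\begin{gather}
\rho=\frac{\alpha s}{\sqrt{1+s}},\quad F=\frac{4+3s}{3(1+s)},\quad c^2=\frac sP,\label{par}\\
3H^2=\alpha\sqrt{1+s}\,\frac{(1+3s)(4+3s)(2+s)^2}{P^2},\label{Hs}\\
\cG=\frac{96+256s+216s^2+54s^3}{P^2}.\label{Gs}
\end{gather}
In particular, $\cG>0$ at all densities.

For large $s$ we have $3H^2\simeq\rho$ and $a\propto t^{2/3}$. For small $s$ we have $3H^2=\alpha/4+\rho/2+O(\rho^2)$. The expression $\alpha/4+11\rho/16$ of~\cite{KA} is the expansion of $(\rho+f)/(2F)$ alone. The missing factor $(1-3c^2)^2$ comes from the derivatives of $F$, which contribute at the same order as the terms kept there. The exponents $36/11$ and $11/18$ result from this omission.

To compare with $\Lambda$CDM we write $3H^2=\rho+\alpha\Delta(s)$, where
\begin{gather*}
\Delta=\frac{N}{P^2\sqrt{1+s}},\\
N=16+28s-32s^2-66s^3-18s^4.
\end{gather*}
By Descartes' rule $N$ has exactly one positive zero $s_1$, and $s_1<1$. Moreover,
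\[
\frac{d}{ds}\frac{N}{P^2}=-\frac{192+1068s+1836s^2+1242s^3+270s^4}{P^3}.
\]
Hence $\Delta$ decreases from $1/4$ to $0$ on $[0,s_1]$ and is negative afterwards. Each present value $\Omega_m=\rho_0/(3H_0^2)$ in $(0,1)$ therefore corresponds to a unique $s_0$, which lies in $(0,s_1)$.

The $\Lambda$CDM model with the same $H_0$ and $\Omega_m$ has $3H_\Lambda^2=\rho+\alpha\Delta(s_0)$. Since $\Delta(s)<\Delta(s_0)$ for $s>s_0$, we obtain
\be
H(z)<H_\Lambda(z)\quad\hbox{for all }z>0.
\ee{cmp}
The age and all luminosity distances are thus larger than in $\Lambda$CDM.

From (\ref{par}) and (\ref{Hs}) the deceleration parameter is
\[
q=\frac{Z(s)}{2(2+s)^2(1+3s)(4+3s)P},
\]
with
\begin{align*}
Z={}&27s^6+594s^5+1359s^4+424s^3\\
&-996s^2-864s-256.
\end{align*}
The coefficients change sign once and $Z(0.95)<0<Z(0.96)$. So there is exactly one transition, at a density $\rho_t\approx0.68\,\alpha>2\alpha/3$. In $\Lambda$CDM it occurs at $\rho=2\alpha\Delta(s_0)<\alpha/2$. It follows that
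\be
1+z_t>(4/3)^{1/3}(1+z_t^\Lambda)
\ee{zt}
for every $\Omega_m\in(0,1)$. For $\Omega_m=0.3$ one finds $s_0\approx0.092$ and $z_t\approx0.98$, against $z_t^\Lambda\approx0.67$.

In~\cite{KA} the density parameter of $\Lambda$CDM is matched to $3\Omega_m/4$ instead. The inequality $z_t>z_t^\Lambda$ survives this choice. The $\Lambda$CDM transition is then at $\rho=\frac83[\alpha\Delta(s_0)+\rho_0/4]$, and this is less than $2\alpha/3$ because
\[
(1-s)P^2-4N=32s+137s^2+125s^3+3s^4-9s^5
\]
is positive for $0<s<1$.

\section{Inhomogeneous Universe}

We return to a general $f$ obeying (\ref{hyp}). Fix an epoch $\tau_i$ of the homogeneous solution such that $\cG>0$ for $\rho\le\rho_i$. Any epoch will do in the $1/R$ model, and any sufficiently late one for the other Lagrangians.

Along the homogeneous solution we define
\be
\Gamma=\psi\left(\frac{c\rho}{c_i\rho_i}\right)^{1/2},\qquad
\Sigma(\tau)=\int_{\tau_i}^\tau\frac{\cG\,\Gamma}{2\cH}\,d\tau .
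\ee{Sig}
Equation (\ref{c}) and $d\ln n/d\tau=-3$ give $d\ln\Gamma/d\tau=-3\cG/2$. Thus $\Gamma$ decreases from $\psi_i$ to $0$, and $\Sigma$ increases to a finite limit $\Sigma_\infty$. The critical slope is $\mu_c=1/\Sigma_\infty$, or equivalently
\be
\frac1{\mu_c}=\frac12\int_{t_i}^\infty\cG\left(\frac{c\rho}{c_i\rho_i}\right)^{1/2}dt
=\int_0^{\psi_i}\frac{d\Gamma}{3\cH}.
\ee{muc}

Consider smooth periodic data at $\tau_i$ that satisfy (\ref{con}). Their amplitude and steepest slope are
\begin{align}
\epsilon&=\max_x\left(|w|+|\rho/\rho_i-1|+|\cH/\cH_i-1|\right),\nonumber\\
\mu&=\max_{x,\pm}\left(-dJ_\pm/d\ell\right),
\end{align}
where $\ell$ is proper length measured with $g$. No restriction is placed on the period or on the derivatives of the data.

\medskip\noindent
{\bf Theorem.} {\it For each $\eta\in(0,1)$ there are $\epsilon_0,C>0$, depending only on $f$, $\rho_i$ and $\eta$, such that the following holds whenever $\epsilon\le\epsilon_0$.

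(i) If $\mu\le(1-\eta)\mu_c$, the solution is smooth for all $\tau\ge\tau_i$ and $g$ is future causally geodesically complete. In the rest frame of the dust, the Riemann tensor of $g$ tends uniformly to that of de Sitter space, and the three expansion rates tend to $H_\infty$. Along each dust world line, with proper time $t$, the product $\rho\,e^{3H_\infty t}$ has a finite positive limit.

(ii) If $\mu\ge(1+\eta)\mu_c$, the smooth solution ends at a finite time $\tau_*$ with
\be
|\Sigma(\tau_*)-1/\mu|\le C\epsilon .
\ee{life}
Up to that time $w$, $\rho$ and $\cH$ stay within $C\epsilon$ of their homogeneous values, while}
\be
\limsup_{\tau\to\tau_*}\,(\tau_*-\tau)^2\max_x|\tilde R|>0 .
\ee{blow}

The proof occupies the next four subsections.

\subsection{Evolution of the slopes}

Fix $T>\tau_i$. Below, $O(\epsilon)$ denotes a quantity bounded by $\epsilon$ times a constant that depends only on $f$, $\rho_i$ and $T$.

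The homogeneous solution $\bar\bX(\tau)$ does not depend on $x$. Therefore
\begin{align*}
D_\pm(J_\pm-\bar J_\pm)&=Q_\pm(\bX)-Q_\pm(\bar\bX),\\
\partial_\tau(\cH-\bar\cH)&=B(\bX)-B(\bar\bX).
\end{align*}
We integrate each equation along its own family of curves. Gronwall's inequality and continuity give, for small $\epsilon$,
\be
\bX-\bar\bX=O(\epsilon)
\ee{amp}
as long as the solution is smooth and $\tau\le T$, whatever the size of the slopes. In particular $c$, $\cH$ and $\sigma_+-\sigma_-$ stay bounded away from zero.

Write $\partial_\pm=\partial/\partial J_\pm$. Applying $e_1$ to (\ref{J}), and using $[\partial_\tau,e_1]=-Le_1$ and (\ref{con}), we get
\begin{align}
D_+\zeta_+={}&-(\partial_+\sigma_+)\zeta_+^2-(\partial_-\sigma_+)\zeta_+\zeta_-\nonumber\\
&+\left(\partial_+Q_+-L-\tfrac12j\,\partial_\cH\sigma_+\right)\zeta_+\nonumber\\
&+(\partial_-Q_+)\zeta_-+\tfrac12j\,\partial_\cH Q_+ .\label{dz}
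\end{align}
The reflection $x\to-x$, $w\to-w$ exchanges $\zeta_+$ and $\zeta_-$, so it suffices to treat $\zeta_+$.

For any function $\phi(\tau,\bX)$ the field equations give
\[
D_+\phi={\cal D}\phi+(\sigma_+-\sigma_-)\,\zeta_-\,\partial_-\phi,
\]
where
\[
{\cal D}=\partial_\tau+Q_+\partial_++Q_-\partial_-+\left(B+\tfrac12\sigma_+j\right)\partial_\cH .
\]
Following~\cite{RSt}, we remove $\zeta_-$ from (\ref{dz}) with two functions of $(\tau,\bX)$,
\begin{align*}
\gamma&=\int_{\bar J_-(\tau)}^{J_-}\frac{\partial_-\sigma_+}{\sigma_+-\sigma_-}\,dJ_-,\\
m&=-\int_{\bar J_-(\tau)}^{J_-}\frac{e^\gamma\,\partial_-Q_+}{\sigma_+-\sigma_-}\,dJ_- .
\end{align*}
The variable $Y=e^\gamma\zeta_++m$ then obeys
\begin{align}
D_+Y={}&-e^\gamma(\partial_+\sigma_+)\zeta_+^2+\tfrac12e^\gamma j\,\partial_\cH Q_++{\cal D}m\nonumber\\
&+e^\gamma\left(\partial_+Q_+-L-\tfrac12j\,\partial_\cH\sigma_++{\cal D}\gamma\right)\zeta_+ .\label{dY}
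\end{align}

On the curve $\bX=\bar\bX(\tau)$ the functions $\gamma$, $m$ and $j$ vanish identically, and ${\cal D}$ is the derivative along that curve. Hence ${\cal D}\gamma$ and ${\cal D}m$ vanish there too. By (\ref{amp}), all five quantities are $O(\epsilon)$.

On the same curve $L=1$ and $\partial_\Phi L=W/(2c\cH^2)$, so (\ref{Q}) yields
\begin{align*}
\partial_w\sigma_+&=\frac{1-c^2}{\cH},&\partial_wQ_+&=\frac{W}{2\cH^2}-1+3c^2,\\
\partial_\Phi\sigma_+&=\frac{c'}{\cH},&\partial_\Phi Q_+&=-\frac{W}{2\cH^2}-3c'.
\end{align*}
Since $\partial_+=(\partial_w+\partial_\Phi)/2$, the self-gravity terms cancel and
\[
\partial_+\sigma_+=\frac{\cG}{2\cH},\qquad
\partial_+Q_+-L=-\frac32\cG=\frac{d\ln\Gamma}{d\tau}.
\]
Substituting $\zeta_+=e^{-\gamma}(Y-m)$ in (\ref{dY}), we arrive at
\[
D_+Y=-\frac{\bar\cG}{2\bar\cH}Y^2+\frac{d\ln\Gamma}{d\tau}Y+O(\epsilon)(1+Y^2).
\]

To treat all slopes at once we introduce the angle $\theta=\arctan(Y/\Gamma)$ and use $\Sigma$ as the parameter along the sound ray. Then
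\be
\frac{d\theta}{d\Sigma}=-\sin^2\theta+O(\epsilon).
\ee{th}
Let $p\ge-\mu$ be the value of $dJ_+/d\ell=\zeta_+/\psi$ at the foot of the ray. Initially $Y/\Gamma=(1+O(\epsilon))p+O(\epsilon)$, so $\theta=\arctan p+O(\epsilon)$ uniformly in $p$. As $\sin^2\theta$ is Lipschitz, Gronwall's inequality gives
\be
\theta=\theta_p+O(\epsilon),\qquad \theta_p=\arg(1+p\Sigma+ip),
\ee{thp}
again uniformly in $p$. Here $\theta_p$ solves (\ref{th}) without the error term, and it increases with $p$.

By (\ref{th}), $\theta$ decreases wherever $\theta\ge\pi/4$, so it stays away from $\pi/2$. Consequently, the solution can end at a time $\tau_*\le T$ only if the minimum of $\theta$, over $x$ and over both families of rays, has lower limit $-\pi/2$ at $\tau_*$.

\subsection{Supercritical slopes}

Let $\mu\ge(1+\eta)\mu_c$, and choose $T$ with $\Sigma(T)=\Sigma_\infty/(1+\eta/2)$. Then $\Sigma(T)-1/\mu$ has a positive lower bound that is independent of the data. For the steepest ray,
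\[
\theta_{-\mu}=-\frac\pi2+\arctan\left(\frac1\mu-\Sigma\right).
\]
A smooth solution has $\theta>-\pi/2$, so (\ref{thp}) forces $\Sigma\le1/\mu+O(\epsilon)$. For small $\epsilon$ the solution therefore ends at some $\tau_*<T$.

On every ray $\theta\ge\theta_{-\mu}-O(\epsilon)$, which gives $\Sigma(\tau_*)\ge1/\mu-O(\epsilon)$. This proves (\ref{life}), and (\ref{amp}) is the stated bound on the amplitude.

In the rest of this subsection the constants $C_k$ may depend on the solution. The rate $d\theta/d\tau$ is bounded, so $\pi/2+\min\theta\le C_1(\tau_*-\tau)$. Near $\tau_*$ this means
\be
\max_{x,\pm}|\zeta_\pm|\ge\frac{C_2}{\tau_*-\tau},\qquad C_2>0.
\ee{rate}

It remains to pass from the slopes to the curvature. From $g=\psi^2h$ and the trace of (\ref{ein}),
\be
\tilde R=\frac{W+4U}{\psi^2}-\frac{6\,\Box_h\psi}{\psi^3}.
\ee{Rg}
The second derivatives in $\Box_h\psi$ might in principle cancel. To exclude this, put $\chi_\pm=(e_0\pm e_1)\psi$. We have $[e_0,e_1]=Ae_0-Ke_1$ and
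\[
\Box_h\psi=-e_0^2\psi+e_1^2\psi-(K+2\cH)e_0\psi+Ae_1\psi .
\]
Hence $(e_0\mp e_1)\chi_\pm+\Box_h\psi$ is a linear combination of $\chi_+$ and $\chi_-$, and its coefficients are bounded by (\ref{amp}). Integration along the light rays and Gronwall's inequality bound $\chi_\pm$ in terms of $\int\max_x|\tilde R|\,d\tau$.

Since $d\psi/d\Phi=c\psi$ is bounded away from zero, the $\chi_\pm$ control the first derivatives of $\Phi$. By (\ref{eul}), these control the first derivatives of $w$. Altogether,
\[
\max_{x,\pm}|\zeta_\pm|\le C_3\left(1+\int_{\tau_i}^\tau\max_x|\tilde R|\,d\tau\right).
\]
If (\ref{blow}) were false, the right-hand side would be $o(1/(\tau_*-\tau))$, contradicting (\ref{rate}). This proves (ii). The lapse $\psi/\cH$ of $g$ is bounded, so the divergence occurs within finite proper time.

\subsection{Neighborhood of de Sitter space}

The estimates above are not uniform in $T$, because $c\to0$. At late times we argue differently, using $\Phi$ as a regular variable at zero density, as in Makino's treatment of gases~\cite{Mak}.

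By (\ref{G}), $\Phi$ is $\sqrt n$ times a smooth positive function of $n$. Therefore $c$, $\psi$, $W$ and $U$ are smooth functions of $\Phi$ at $\Phi=0$, with
\[
c=\tfrac12\Phi+O(\Phi^3),\quad W=O(\Phi^2),\quad U=3\cH_\infty^2+O(\Phi^4),
\]
where $\cH_\infty=\psi_\infty H_\infty$. The system is thus smooth at $\bX_\infty=(0,0,\cH_\infty)$.

Let $M(\tau)$ be the largest of the maxima over $x$ of $|J_\pm|$, $|\cH-\cH_\infty|$ and $|\zeta_\pm|$. For small $M$, equations (\ref{Hev}), (\ref{J}) and (\ref{dz}) give
\begin{align*}
\partial_\tau\cH&=-3(\cH-\cH_\infty)+O(M^2),\\
D_\pm J_\pm&=-\tfrac54J_\pm+\tfrac14J_\mp+O(M^2),\\
D_\pm\zeta_\pm&=-\tfrac94\zeta_\pm+\tfrac14\zeta_\mp+O(M^2).
\end{align*}
Where one of the five functions attains the modulus $M$, its $x$ derivative vanishes. The upper Dini derivative of $M$ therefore obeys $dM/d\tau\le-M+C_0M^2$, with $C_0$ depending only on $f$.

Hence there is $\nu>0$, depending only on $f$, such that $M(T)\le\nu$ implies $M\le2\nu e^{-(\tau-T)}$ at all later times of existence. The divergence of $v$ is then bounded, so $n$ cannot vanish in finite time. By the continuation criterion the solution is global.

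One more differentiation shows that $\xi_\pm=e_1\zeta_\pm$ obey
\[
D_\pm\xi_\pm=-\tfrac{13}4\xi_\pm+\tfrac14\xi_\mp+O(M)(1+|\xi_+|+|\xi_-|).
\]
The same argument gives $\xi_\pm=O(e^{-\tau})$. Through the field equations, all first and second frame derivatives of $\bX$ are smooth functions of $(\bX,\zeta_\pm,\xi_\pm)$ that vanish at $(\bX_\infty,0,0)$. They are therefore $O(e^{-\tau})$.

The connection and curvature of $g$ in the frame $e_a/\psi$ are smooth functions of $\bX$ and of these derivatives. So they differ from their de Sitter values by $O(e^{-\tau})$. Since $w=O(e^{-\tau})$, the curvature in the rest frame of the dust does too, and the expansion rates of the dust are $H_\infty+O(e^{-\tau})$. Along a world line,
\[
\frac{dt}{d\tau}=\frac1{H_\infty}+O(e^{-\tau}),\qquad
\frac{d\ln\rho}{dt}=-3H_\infty+O(e^{-\tau}).
\]
Thus $\rho\,e^{3H_\infty t}$ converges to a positive limit.

Finally, let $E$ be the energy of a future directed causal geodesic of $g$, measured by the normal $e_0/\psi$. For large $\tau$ the expansion tensor of this normal is positive definite and its acceleration is $O(e^{-\tau})$. The geodesic equation then gives $d\ln E/d\tau\le O(e^{-\tau})$, so $E$ is bounded. The affine parameter $\int\psi\,d\tau/(\cH E)$ diverges, and $g$ is future complete.

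\subsection{Subcritical slopes}

Let $\mu\le(1-\eta)\mu_c$. Then $1+p\Sigma\ge\eta$ on every ray, and
\[
\tan\theta_p=\frac{p}{1+p\Sigma}\ge-\frac{\mu_c}{\eta}.
\]
Once $\Sigma\ge\Sigma_\infty/2$ we also have $\tan\theta_p\le2\mu_c$, however large $p$ may be.

Fix any $T$ with $\Sigma(T)\ge\Sigma_\infty/2$. By (\ref{thp}), for small enough $\epsilon$ the solution reaches $T$ and satisfies
\[
|\zeta_\pm(T)|\le\frac{3\mu_c}{\eta}\,\Gamma(T)+O(\epsilon).
\]
Now $\Gamma(T)\to0$ and $\bar\bX(T)\to\bX_\infty$ as $T\to\infty$. We choose first $T$ large and then $\epsilon_0$ small, so that $M(T)\le\nu$. The previous subsection then gives (i), and the proof is complete.

\subsection{Consequences}

Along the homogeneous solution $\cH$ decreases from $\cH_i$ to $\cH_\infty$. The last form of (\ref{muc}) therefore gives, for every Lagrangian and epoch covered by the theorem,
\be
3H_\infty\sqrt{\frac{F_i}{F_\infty}}<\mu_c<\frac{3H_i}{1-3c_i^2}.
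\ee{bd}
As $\rho_i\to0$ both bounds tend to $3H_\infty$, independently of $f$.

The simplest data are a ripple at rest, with $w=0$, $\cH=\cH_i$ and $\rho=\rho_i(1+\delta\sin k\ell)$. They satisfy (\ref{con}), and $\mu=c_ik\delta\,(1+O(\delta))/(1-3c_i^2)$. As $\delta\to0$ the threshold is
\be
(k\delta)_c=(1-3c_i^2)\,\mu_c/c_i .
\ee{rip}
Thus a ripple of arbitrarily small amplitude ends in a curvature singularity if its wavelength is short enough. This holds however close $f$ is to a linear function, as long as (\ref{hyp}) is satisfied.

Nothing similar happens in $\Lambda$CDM (see also~\cite{Tch}). There $c=0$, the same data keep $w=0$ and a uniform $\cH$, and at each point
\[
\partial_\tau\ln\rho=-\frac{\rho+\Lambda+3\cH^2}{2\cH^2}<0 .
\]
The solution is global for every $k$, and $\tilde R=\rho+4\Lambda$ is bounded.

For the $1/R$ model at the present epoch, with $\Omega_m=0.3$, equations (\ref{par}) and (\ref{Hs}) give $c\approx0.10$, $H_0\approx1.083H_\infty$ and $F_0/F_\infty\approx0.979$. Then (\ref{bd}) and (\ref{rip}) yield
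\[
2.7<\frac{\mu_c}{H_0}<3.1,\qquad 26<\frac{(k\delta)_c}{H_0}<31 .
\]
For $\delta=0.1$ this would correspond to a wavelength of about $100$ Mpc. That figure is only indicative, since we have not estimated $\epsilon_0$.

We close with the limits of the result. It concerns plane symmetry and small amplitudes, and it leaves open a window around $\mu_c$ whose width tends to zero with the amplitude. Dust is treated as a continuum, as in~\cite{KA,AEMM,FTT,KK}, although the averaging of a microscopic matter distribution can change the effective equations~\cite{LMS}. We have not studied weak continuations beyond $\tau_*$. If the fluid (\ref{ein}) were continued by a shock, the jump in the density would make the physical metric $g=\psi^2h$ discontinuous.

\begin{thebibliography}{99}

\bibitem{Vol} D. N. Vollick, Phys. Rev. D {\bf 68}, 063510 (2003).

\bibitem{KA} G. M. Kremer and D. S. M. Alves, gr-qc/0404082.

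\bibitem{Kc} T. Koivisto, Class. Quantum Grav. {\bf 23}, 4289 (2006).

\bibitem{MW} X. H. Meng and P. Wang, astro-ph/0308031.

\bibitem{AEMM} M. Amarzguioui, \O. Elgar\o y, D. F. Mota and T. Multam\"aki, Astron. Astrophys. {\bf 454}, 707 (2006).

\bibitem{FTT} S. Fay, R. Tavakol and S. Tsujikawa, Phys. Rev. D {\bf 75}, 063509 (2007).

\bibitem{KK} T. Koivisto and H. Kurki-Suonio, astro-ph/0509422; T. Koivisto, astro-ph/0602031.

\bibitem{BSM} E. Barausse, T. P. Sotiriou and J. C. Miller, arXiv:0712.1141.

\bibitem{Ol} G. J. Olmo, arXiv:0810.3593.

\bibitem{CV} S. Capozziello and S. Vignolo, arXiv:0904.3686.

\bibitem{RS} I. Rodnianski and J. Speck, J. Eur. Math. Soc. {\bf 15}, 2369 (2013).

\bibitem{HS} M. Had\v zi\'c and J. Speck, arXiv:1309.3502.

\bibitem{LW} C. Liu and C. Wei, arXiv:1810.11788.

\bibitem{RSt} A. D. Rendall and F. St\aa hl, arXiv:0806.1597.

\bibitem{OO} M. Ofner and T. Oliynyk, arXiv:2609.38118.

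\bibitem{Lax} P. D. Lax, J. Math. Phys. {\bf 5}, 611 (1964).

\bibitem{Maj} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, New York, 1984), Chap. 2.

\bibitem{Mak} T. Makino, S. Ukai and S. Kawashima, Japan J. Appl. Math. {\bf 3}, 249 (1986).

\bibitem{Tch} S. B. Tchapnda, arXiv:0709.3958.

\bibitem{LMS} B. Li, D. F. Mota and D. J. Shaw, arXiv:0805.3428.

\end{thebibliography}
\end{document}
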